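\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{df}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rto}{\rightarrow}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Ordered direct bases of almost polynomial length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordered direct basis of a closure system produces the closure of any set in one pass through its implications. Adaricheva, Nation and Rand proved that the $D$-basis has this property, but the $D$-basis may be exponentially longer than other bases of the same system. We show that every closure system on $n$ elements with a basis of $m$ implications has an ordered direct basis of at most $(mn)^{O(\alpha(n))}$ implications, where $\alpha$ is the inverse Ackermann function. No assumption on the system is needed, and the basis is ordered direct in both aggregated and unit form. The order of the exponent is optimal: some systems given by fewer than $n^2$ implications with two-element premises require $n^{\Omega(\alpha(n))}$ implications in every ordered direct basis. We also find the order of the exponent when each implication may be used $r$ times.
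\end{abstract}

\maketitle

\section{Introduction}

In K.~Adaricheva, J.\,B.~Nation and R.~Rand \cite{ANR}, a basis of a finite closure system is called \emph{ordered direct} if a single pass through its implications, in a fixed order, gives the closure of every set. Their main theorem says that the $D$-basis of a reduced closure system is ordered direct. This basis is part of the canonical direct unit basis of \cite{BM}, and often a small part. The aim of the present paper is to find out how short an ordered direct basis can be made, in comparison with an arbitrary basis of the same system.

The answer is known for standard systems without $D$-cycles. There the $E$-basis, a subset of the $D$-basis, is ordered direct \cite{ANR}, and its aggregated form has the least possible number of implications, see \cite{AN,AV}. K.~Adaricheva and S.~Vilmin \cite{AV} proved that it remains a minimum basis when the closure lattice is semidistributive, but in general it is not a basis at all. The $D$-basis itself can be listed from any basis with polynomial delay \cite{ANV}, although its length may be exponential. We know of no earlier subexponential bound for ordered direct bases of arbitrary systems. In section \ref{subsets} we show that no choice of a subset of the $D$-basis gives a bound better than $2^{\Omega(n^{1/6})}$.

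Our approach is therefore the opposite one: we make the premises larger than necessary. The main result, Theorem \ref{main} in section \ref{short}, says that a system with $n$ elements and a basis of $m$ implications has an aggregated ordered direct basis of length
\[
(mn)^{O(\alpha(n))},
\]
where $\alpha$ is the inverse Ackermann function. The superfluous elements of a premise record the state of several nested loops, and this state determines the place of the implication in the order. The coding is described in section \ref{codes}, and the ordering in section \ref{ordering}. That the depth of nested loops corresponds to the levels of Ackermann's function is a classical idea, see \cite{MR}.

One would like to replace $\alpha(n)$ by a constant. Theorem \ref{lower} in section \ref{LB} shows that this is impossible, and that the exponent is optimal up to a constant factor. The proof uses the partite construction of J.~Ne\v{s}et\v{r}il and V.~R\"odl \cite{NR}.

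A basis is a set, so no implication occurs in it twice. If repetitions are unrestricted, as in the \emph{ordered direct sequences} of \cite{ANR} (see also \cite[section 4.3]{W}), then $n$ copies of any basis suffice. Lower bounds for similar sequences in path problems are found in \cite{E,HK,F}. Section \ref{sequences} covers the range between the two notions, where each implication may occur $r$ times.

The results are asymptotic. Our constants are very large, and the new basis is not meant to compete with the $D$-basis on small systems. The next section collects the definitions.

\section{Closure systems and ordered iteration}

A \emph{closure system} $\langle S,\phi\rangle$ is a finite set with a closure operator. A set $\Sigma$ of implications $A\rto B$ is a \emph{basis} of it if the closed sets are exactly those $X\subseteq S$ for which $A\subseteq X$ implies $B\subseteq X$, for all $(A\rto B)\in\Sigma$. We require no minimality. The \emph{length} of $\Sigma$ is the number of its implications, and its \emph{size} is the sum of the numbers $|A|+|B|$. A basis is \emph{aggregated} if its premises are distinct, and \emph{unit} if its conclusions are singletons.

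Given a sequence of implications and an input set, the \emph{ordered iteration} maintains a \emph{current set} $X$, initially the input. It attends to the implications in turn, and $A\rto B$ replaces $X$ by $X\cup B$ if $A\subseteq X$. The sequence is \emph{ordered direct} if the result is always the closure of the input. An \emph{ordered direct basis} is such a sequence without repetitions. If an aggregated basis is ordered direct, then so is its unit expansion, which is at most $|S|$ times longer.

Ackermann's function is given by $f_0(k)=k+1$ and $f_{i+1}(k)=f_i^{\,k+1}(1)$, where the exponent denotes iteration. Thus $f_1(k)=k+2$ and $f_3(k)=2^{k+3}-3$. It increases in both arguments and satisfies
\[
f_i(k+1)\leq f_{i+1}(k),\qquad f_i(f_j(k))\leq f_{\max(i,j)+2}(k).
\]
Every primitive recursive function is bounded by some $f_c$, evaluated at the largest argument; see \cite{P}. For $r\geq1$ we put
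\[
\alpha_r(n)=\min\{t\geq1: f_t(r)\geq n\},\qquad \alpha(n)=\alpha_1(n).
\]
All implied constants in the paper are absolute.

\section{The $D$-basis and its subsets}\label{subsets}

The canonical direct unit basis $\Sigma_\delta$ consists of the implications $A\rto b$ such that $b\notin A$ and $A$ is minimal with $b\in\phi(A)$. It contains the $D$-basis and the $E$-basis \cite{ANR}.

\begin{prop}\label{paths}
For infinitely many $n$ there is a closure system on $n$ elements, with all singletons closed and with a basis of length less than $n$, in which every ordered direct basis $\Sigma'\subseteq\Sigma_\delta$ has length $2^{\Omega(n^{1/6})}$.
\end{prop}

\begin{proof}
Let $\ell\geq2$ and $k=64\ell^3$. Let $S$ consist of the vertices and arcs of the complete directed graph on $k$ vertices, so that $n=k^2$, and take the implications $\{u,(u,v)\}\rto v$. The members of $\Sigma_\delta$ correspond to simple paths: the first vertex and the arcs imply the last vertex.

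Suppose that $|\Sigma'|<(k/2)^\ell/k^2$. The paths of $\Sigma'$ have at most $k|\Sigma'|$ subpaths with $\ell$ vertices. Each of these occurs consecutively in a random ordering of the vertices with probability at most $k(2/k)^\ell$. Hence some ordering contains none of them. Cut it into $b=16\ell^2$ pieces of $4\ell$ vertices.

Join the pieces into one path, in any order, and take its first vertex and its arcs as the input. The path of an applicable implication has at most $2\ell-2$ vertices. So the first implication that reaches or passes the $2\ell$-th vertex of a piece lies inside that piece. These implications occur in the order of the pieces.

Now write down the name of a piece for each implication of $\Sigma'$ lying inside it. The resulting sequence has length at most $b\binom{4\ell}{2}<b^2/2$, and it contains every permutation of the $b$ names as a subsequence. But such a sequence has length at least $b+(b-1)+\dots+1$, as one sees by always choosing the unused name whose next occurrence is latest.
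\end{proof}

\section{Sets of small width and their codes}\label{codes}

If the current set $X$ violates an implication with premise $A$, then any implication $P\rto\phi(P)\sm P$ with $A\subseteq P\subseteq X$ enlarges $X$. We want to choose such a $P$ so that it carries prescribed information, which can be read from $P$ without knowing $A$.

In this section and the next, $V$ is a finite linearly ordered set with a family of subsets called \emph{faces}. Singletons are faces, and subsets of faces are faces. The \emph{width} $w(Y)$ is the least number of faces covering $Y$. It is monotone and subadditive, and one new element raises it by at most $1$. Let $\mu(Y)$ be the largest size of a face in $Y$, and let $[Y]$ be the least interval of $V$ containing $Y$. We write $Y<Z$ if all of $Y$ precedes all of $Z$. To \emph{cut a $k$-word} from a set is to remove its shortest initial segment of width $k$.

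Order the subsets of $V$ linearly so that smaller sets come first, and let $R(X)$ be the last subset of $X$ of width at most $2$. Put $J=3\cdot16\cdot251$.

\begin{df}\label{code}
Let $w(P)=2Jt+2p$, where $t\geq4$ is a power of $2$ and $0\leq p\leq t+1$; this determines $t$ and $p$. Cut from $P\sm R(P)$ successively $t$ cells and, if $p>0$, one message, which follows the first $p-1$ cells.
\begin{itemize}
\item[(1)] A \emph{cell} consists of a $3$-word, a second $3$-word called the \emph{ruler}, and a $(J+2)$-word called the \emph{body}.
\item[(2)] A \emph{message} begins with $9(t+2)+1$ pairs of $3$-words. A pair has \emph{value} $v$ if its second word has $2^e+v$ elements, with $0\leq v<2^e$. The message ends with as many further elements as the value of the last pair.
\end{itemize}
The other values, summed in consecutive groups of nine, give numbers $q,j,z_1,\dots,z_t$. If $p=0$, these numbers are all $0$. Let $c_i$ be the $z_i$-th element of the $i$-th body if $z_i>0$. Otherwise let it be the $48u$-th element, where $u$ is the size of the $i$-th ruler. If all of this can be carried out, then $(t,q,c_1,\dots,c_t,j)$ is the \emph{code} of $P$.
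\end{df}

There are two ways of pointing at $c_i$ because two situations can occur. Where neighboring words have comparable sizes, the ruler will be enough. Where their sizes are very different, the difference will allow us to write a message.

Fix a set $R$, a number $t$ as above, and an integer $a\geq1$. Write $\bar X=X\sm R$, and put
\[
M=2Jt^2a,\qquad g=g_t=24JM.
\]
A \emph{site} in $X$ is a triple $H<F<T$ of subsets of $\bar X$ such that $F$ is a face, $w(H)\geq3$, $w(T)=3$ and $|F|\geq16|T|$. Its \emph{weight} is $|F|$, and its \emph{interval} is $[H\cup T]$. Let $q(X)$ be the largest $q\geq1$ such that $X$ has a family of sites with disjoint intervals, each of weight at least $4q$, and of total weight at least $M$. If there is no such $q$, let $q(X)=0$. Note that $q(X)$ is monotone in $X$.

For the rest of the section, let $X^\circ\subseteq X^*$ satisfy
\[
R(X^\circ)=R(X^*)=R,\qquad q(X^\circ)=q(X^*)=q,\qquad \mu(\bar X^*)\leq a.
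\]
Call $X$ \emph{intermediate} if $X^\circ\subseteq X\subseteq X^*$. Every $Y\subseteq\bar X^*$ satisfies $|Y|\leq a\,w(Y)$. We write $B^*=\bar X^*\cap[B]$.

\begin{df}
Let $B$ be a set of consecutive elements of $\bar X$, for some intermediate $X$, with $w(B)=J$. An element $c\in B$ is a \emph{mark} with \emph{block} $B$ if one of the following holds:
\begin{itemize}
\item[(a)] $\mu(B^*)<9q$, and $c$ is the last element of $B$;
\item[(b)] for some integer $s$, we have $\mu(B^*)\leq2s$, every subset of $B^*$ of width $3$ has more than $s/16$ elements, and at least $250s$ elements of $B$ precede $c$.
\end{itemize}
\end{df}

\begin{lem}\label{marks}
Let $X$ be intermediate, and let $Y$ consist of $g$ consecutive elements of $\bar X$. Then there are at least $g/(16J(q+1))$ marks with blocks contained in $Y$.
\end{lem}

\begin{proof}
Cut $J$-words $B_1,\dots,B_l$ from $Y$ as long as possible, and let $s_i=\mu(B_i^*)$. Then $|B_i|/J\leq s_i\leq a$, and so $\sum s_i\geq g/J-a$.

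Discard the indices $i$ with $s_{i+1}>2s_i$; they carry at most half of this sum. Discard $1$ and $l$. Finally, discard each $i$ with $1<i<l$ such that $s_i\geq4(q+1)$ and
\begin{equation}\label{small}
B_{i+1}^* \text{ has a subset } T \text{ of width } 3 \text{ with } 16|T|\leq s_i.
\end{equation}
Such an index gives a site $(B_{i-1},F,T)$ in $X^*$ of weight $s_i$. Sites whose indices are congruent modulo $3$ have disjoint intervals. Since $q(X^*)=q$, these indices carry less than $3M$. The sum of $s_i$ over the remaining indices is therefore at least $12M-3a-3M\geq6M=g/(4J)$.

It suffices to find $s_i/(4(q+1))$ marks in $B_{i+1}$ for each remaining $i$. If \eqref{small} holds, then $48\leq s_i<4(q+1)$. Hence $q\geq12$ and $s_{i+1}<8(q+1)\leq9q$, so there is a mark of type (a), and one mark is enough. If \eqref{small} fails, cut $J/3=16\cdot251$ words of width $3$ from $B_{i+1}$. Each has more than $s_i/16$ elements. Hence $|B_{i+1}|>251s_i$, and there are at least $s_i$ marks of type (b), with $s=s_i$.
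\end{proof}

Marks $c_1,\dots,c_h$ with blocks $B_1,\dots,B_h$ are \emph{spaced} in $X$ if the blocks are contained in $X$ and, for every $i<h$, at least $g$ elements of $\bar X$ lie after $c_i$ and before $B_{i+1}$. This property persists when $X$ grows.

\begin{lem}\label{coding}
Let $X$ be intermediate, let $c_1,\dots,c_t$ be spaced in $X$, and let $\bar X$ have at least $g$ elements after $c_t$. Then for every face $A\subseteq X$ and every $j$ with $0\leq j\leq q$, there is a set $P$ with code $(t,q,c_1,\dots,c_t,j)$ such that $A\cup R\subseteq P\subseteq X$.
\end{lem}

\begin{proof}
Any $P$ between $R$ and $X$ has $R(P)=R$. We may replace $A$ by $A\sm R$, so that $|A|\leq a$. The $i$-th \emph{zone} is the interval from the first element of $B_i$ to the $(J+2)a$-th element of $\bar X$ after $c_i$. The \emph{tail} is the interval spanned by the last $3Jta$ elements of $\bar X$, extended to the end of $V$. These $t+1$ intervals are disjoint.

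We first choose a place for the message. If $q=0$, then all marks have type (b), and we take $p=0$. Otherwise take sites witnessing $q(X^\circ)=q$. Since $\bar X^\circ\cap[B_i]\subseteq B_i$, a zone contains at most $(2J+2)a$ elements of $\bar X^\circ$. At most two sites have intervals that meet a given zone without lying in it. So the sites whose intervals meet a given zone weigh at most $3Ja$. Similarly, those meeting the tail weigh at most $3Jta+2a$. The sites whose intervals contain more than $|F|/16$ elements of $A$ weigh at most $16a$. After all these are deleted, the weight is at least
\[
M-7Jta\geq(t+1)(9t+19)a.
\]
Hence one of the $t+1$ gaps determined by the zones contains $9t+19$ remaining sites. Reserve them for the message, and let $p-1$ be the number of zones before them.

We build $\bar P$ from left to right, never omitting an element of $A$. An element is \emph{unused} if it follows everything taken so far.

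Consider the cell for a mark $c$ with block $B$. Cut two $3$-words from the unused elements of $A\cup B$. The first word meets $B$, because $w(A)\leq1$, and the second ends before the last element of $B$, because $J>6$. So the ruler lies in $B^*$.

In case (a), begin the body with the unused elements of $A$ preceding $c$, followed by $c$. Let $z_i$ be the position of $c$ in the body; then $1\leq z_i\leq9q$. In case (b), put $z_i=0$. Each of the two words has at most $2\mu(B^*)+1\leq5s$ elements in $B^*$. Thus the size $u$ of the ruler satisfies $3s<48u\leq240s$. Between the ruler and $c$ there are at most $2s$ elements of $A$ and at least $240s$ elements of $B$. So we can begin the body with exactly $48u-1$ elements of $A\cup B$, followed by $c$.

In both cases the part chosen so far has width at most $J+1$. Complete the body with consecutive elements of $\bar X$ after $c$, until its width is $J+2$. The cell then ends inside its zone.

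Next consider the pair for a reserved site $(H,F,T)$. Cut its first word from the unused elements of $A\cup H$; it ends in $[H]$. For $F'\subseteq F$, let $Y$ consist of the unused elements of $A\cup F'\cup T$ up to the last element of $T$, and let $Z$ be the $3$-word cut from $Y$. As $w(A\cup F')\leq2$, this word meets $T$ and contains $F'$. Hence $|Y\sm Z|\leq|F|/8$. Moreover, $|Z|\leq|F|/8$ if $F'=\emptyset$, and $|Z|>|F|$ if $F'=F$.

Enlarge $F'$ one element at a time. The end of $Z$ never moves to the right. So at each step $|Z|$ grows by at most $1$, and $|Y\sm Z|$ does not decrease. Choose $e$ with $|F|/4<2^e\leq|F|/2$. Since $q\leq|F|/4$, for any $v$ with $0\leq v\leq q$ we have $|Z|=2^e+v$ at some step, and the pair has value $v$. At the last reserved site we stop instead when $|Z|-|Y\sm Z|=2^e$, which also happens at some step, and we take all of $Y$. This pair has value $|Y\sm Z|$, so the message ends exactly at the last element of $T$.

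Consequently, the cells do not depend on the values in the message. We may build them first, and then choose values that sum to $q,j,z_1,\dots,z_t$.

The cells, the message, the rest of $A$, and $R$ together have width at most $t(J+8)+6(9t+19)+7\leq2Jt$. The elements of $\bar X$ in the tail follow all cells and the message, and they have width at least $3Jt$. Add them one at a time until the width is exactly $2Jt+2p$.
\end{proof}

\section{Ordering the sets of small width}\label{ordering}

The next definition isolates what we need to know about an ordered iteration that has not yet reached a closed set.

\begin{df}
A \emph{run} on a list $P_1,\dots,P_l$ of subsets of $V$ is a chain $X_0\subseteq\dots\subseteq X_l\subseteq V$, with a face $A(X)\subseteq X$ assigned to each set $X$ in the chain, such that $X_i\neq X_{i-1}$ whenever $A(X_{i-1})\subseteq P_i\subseteq X_{i-1}$.
\end{df}

As before, $X$ denotes the current set of a run. Let $\mathcal L(R,t)$ be the list of all $P$ with $R(P)=R$ that have a code beginning with $t$. It is sorted lexicographically by $(q,c_1,\dots,c_t,j)$, where $q$ and $j$ increase and the $c_i$ \emph{decrease}. Ties are broken arbitrarily. Each initial part of a possible code determines a segment of this list, perhaps empty, which we call its \emph{period}. Put $\beta=48J+2$.

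\begin{lem}\label{growth}
Suppose that $R(X)=R$ and $\mu(\bar X)\leq a$ throughout a run on $\mathcal L(R,t)$. If $k\geq0$ and $|\bar X|\geq(k+\beta t)g$ at the beginning, then $|\bar X|\geq(f_t(k)+\beta t)g$ at the end.
\end{lem}

\begin{proof}
Take the least $q$ such that $q(X)\leq q$ at the end of the period of $(t,q)$. By monotonicity, $q(X)=q$ throughout this period. Let $X^\circ$ and $X^*$ be the current sets at its beginning and end, so that section \ref{codes} applies.

\begin{claim}
Let $1\leq h\leq t$ and $k\geq0$. Suppose that, at the beginning of the period of $(t,q,c_1,\dots,c_{t-h})$, the marks $c_1,\dots,c_{t-h}$ are spaced in $X$, and $\bar X$ has at least $(k+\beta h)g$ elements after $c=c_{t-h}$. Then either
\begin{itemize}
\item[(i)] $\bar X$ gains at least $g$ elements before $c$ during this period, or
\item[(ii)] at its end, $\bar X$ has at least $(f_h(k)+\beta h)g$ elements after $c$.
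\end{itemize}
\end{claim}

For $h=t$ we regard $c$ as lying before all of $V$. Then (i) is impossible, and the lemma follows. We prove the Claim by induction on $h$.

Let $h=1$. Among the elements of $\bar X$ after $c$, omit the first $g$ and the last $g$. Apply Lemma \ref{marks} to $\beta-2$ disjoint groups of $g$ consecutive elements among the others. We obtain at least $(\beta-2)g/(16J)=3g$ pairs $(c_t,j)$ to which Lemma \ref{coding} applies. The set $X$ must grow in each of the corresponding periods. So it gains $g$ elements before $c$ or $2g$ elements after $c$, as required.

Assume the Claim for $h$, and let $\bar X$ initially have at least $(k+\beta(h+1))g$ elements after $c$. We choose successive values $d_1>d_2>\cdots$ of the next mark by Lemma \ref{marks}. The block of $d_1$ is taken among the $g$ elements that precede the last $(1+\beta h)g$ elements of $\bar X$. At the end of the period of $d_l$, we stop if $\bar X$ has fewer than $2g$ elements between $c$ and $d_l$. Otherwise we take the block of $d_{l+1}$ among the $g$ elements of $\bar X$ immediately before $d_l$. The marks are spaced in every case.

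Let $\lambda_l$ be the number of elements of $\bar X$ before $d_l$ at the end of its period, minus the initial number of elements of $\bar X$ up to and including $c$. Then $\lambda_1\geq(k+\beta-2)g$ and $\lambda_{l+1}\geq\lambda_l-g$. If the period of $d_{l+1}$ has outcome (i), then even $\lambda_{l+1}\geq\lambda_l$.

Suppose that (i) fails for $c$. Then $\lambda_l<3g$ when we stop. Hence (i) fails in at least $k+\beta-4$ of the periods of the $d_l$. By induction, each of these raises a lower bound $(k'+\beta h)g$ for the number of elements after the current mark to $(f_h(k')+\beta h)g$. We start with $k'=1$, and
\[
f_h^{\,k+\beta-4}(1)\geq f_{h+1}(k)+2(\beta-5)\geq f_{h+1}(k)+\beta .
\]
This gives (ii) for $h+1$.
\end{proof}

Lemma \ref{growth} is useful only when $\bar X$ is much larger than its faces. The sets of odd width, which have no codes, will bring a run to that state.

\begin{prop}\label{list}
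Let $|V|\leq n$. There is $W=O(\alpha(n))$ such that the subsets of $V$ with at least $6$ elements and width at most $W$ can be listed, without repetitions, so that every run on the list has $w(X_0)\leq W$.
\end{prop}

\begin{proof}
Let $t^*$ be the least power of $2$ with $t^*\geq\max\{4,\alpha(n)\}$. Put $C=2^{14}\beta J^2$ and $W=\max\{4Jt^*,C(2C+5)\}$. Let $\mathcal L(R)$ be the concatenation of $\mathcal L(R,t)$ for $t=4,8,\dots,t^*$.

The list is written in steps $k=1,\dots,|V|$. Step $k$ begins with $C$ groups, the $i$-th of which consists of all sets of size $k$ and width $2i+5$. It continues with the lists $\mathcal L(R)$, for all $R$ of size $k$ and width at most $2$, in their order. The remaining sets go at the end.

Suppose a run has $w(X_0)>W$. Take the first $R$ such that, at the end of $\mathcal L(R)$, the set $R(X)$ is not later than $R$. Since $R(X)$ only moves forward, $R(X)=R$ throughout $\mathcal L(R)$. Also, $|R(X)|\geq k$ at the beginning of each step $k\leq|R|$.

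Consider
\[
\Phi(X)=\mu(X)+\frac{|X|-\mu(X)}{C},
\]
which increases by at least $1/C$ whenever $X$ grows. Suppose that $\Phi(X)<k$ during a step $k\leq|R|$, and let $A=A(X)$. Then $|X|-|A|<C(k-|A|)$. So $X$ is the union of $C$ sets of size $k$ containing $A$, and one of them has width greater than $2C+5$. On the other hand, $A\cup R(X)$ has a $k$-element subset containing $A$, and its width is at most $3$. Exchanging one element at a time, we find sets of size $k$ between $A$ and $X$ of every width from $3$ to $2C+5$. Thus $X$ grows in each of the $C$ groups, as long as $\Phi(X)<k$. By induction, $\Phi(X)\geq k$ after the groups of step $k$.

At the beginning of $\mathcal L(R)$, let $\delta=|R|-\mu(X)$. Then $\delta\geq1$, because $X$ is not a face, and $\Phi(X)\geq|R|$ gives $|\bar X|\geq(C-1)\delta$.

At any moment during $\mathcal L(R)$, let $F_0$ be a largest face in $X$, and let $\delta'=|R|-|F_0|\leq\delta$. Every face $F\subseteq X$ has $|F\sm F_0|\leq\delta'$, by the choice of $R(X)$. Hence $|R\sm F_0|\leq2\delta'$ and $|F_0\sm R|\leq\delta'$, so that $|F\sm R|\leq2\delta$. Therefore Lemma \ref{growth} applies with $a=2\delta$.

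By the choice of $C$, we have $|\bar X|\geq2\beta tg_t$ at the beginning of $\mathcal L(R,t)$ for $t=4$. Whenever this inequality holds, the list $\mathcal L(R,t)$ ends with
\[
|\bar X|\geq f_t(\beta t)g_t\geq16\beta tg_t=2\beta(2t)g_{2t}.
\]
So it holds for all $t\leq t^*$. In the end $|\bar X|\geq f_{t^*}(\beta t^*)>n$, a contradiction.
\end{proof}

\section{A short ordered direct basis}\label{short}

Let $\Sigma$ be a basis of $\langle S,\phi\rangle$ of length $m\geq1$, where $|S|=n\geq2$. We cannot take all subsets of premises as faces, because there may be too many. So we use Proposition \ref{list} only while the current set exceeds some premise by at most
\[
\Delta=300+\lceil\ln((m+1)n)\rceil
\]
elements. When it exceeds all premises by more, five extra elements are enough.

Let $\mathcal A$ consist of $\emptyset$ and the premises of $\Sigma$, ordered so that smaller sets come first. Let $K(P)$ be the last member of $\mathcal A$ contained in $P$. Call $P$ \emph{thin} if $|P\sm K(P)|\leq5$.

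\begin{lem}\label{thin}
One can assign an integer $\tau(P)\geq|P|-5$ to each thin set $P$ so that the following holds. If $A\in\mathcal A$, $A\subseteq X\subseteq S$ and $|X\sm A|\geq\Delta$, then there is a thin $P$ with $A\subseteq P\subseteq X$ and $\tau(P)=|X|-\Delta$.
\end{lem}

\begin{proof}
Put $\tau(P)=|P|-6+e(P)$, where the $e(P)$ are independent and take the value $j\geq1$ with probability $1/(j(j+1))$. Let $d=|X\sm A|$. The $\binom d5$ sets of size $|A|+5$ between $A$ and $X$ are thin, and we need $e(P)=d-\Delta+1$ for one of them. As $d\geq300$, the probability of failure is at most
\[
\exp\Bigl(-\binom d5\frac1{d(d+1)}\Bigr)\leq\exp(-2d^2).
\]
There are at most $(m+1)n^d\leq\exp(d^2)$ pairs $(A,X)$ with a given $d$, and $\sum_{d\geq\Delta}\exp(-d^2)<1/100$.
\end{proof}

\begin{thm}\label{main}
Every closure system on $n\geq2$ elements with a basis of length $m\geq1$ has an aggregated ordered direct basis of length $(mn)^{O(\alpha(n))}$. The same bound holds for its unit expansion.
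\end{thm}

\begin{proof}
For $K\in\mathcal A$, apply Proposition \ref{list} to $V=S\sm K$, in any linear order. The faces are the singletons and the subsets of those sets $A\sm K$, $A\in\mathcal A$, that have at most $\Delta$ elements. Replace each member $Q$ of the list by $P=K\cup Q$, and keep it only if $K(P)=K$. Call the result $\mathcal M(K)$. These lists are disjoint and contain no thin sets.

The premises of the new basis are written in steps $k=-6,\dots,n$. Step $k$ consists of the lists $\mathcal M(K)$ with $|K|=k$, in the order of $\mathcal A$, followed by the thin sets with $\tau(P)=k$. The other thin sets go at the end. Each $P$ stands for the implication $P\rto\phi(P)\sm P$; those with empty conclusions may be dropped afterwards.

For each $K$ there are at most $n+(m+1)2^\Delta=(mn)^{O(1)}$ faces, and so $(mn)^{O(W)}$ sets of width at most $W$. There are at most $(m+1)(n+1)^5$ thin sets. This gives the bound on the length.

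Suppose that the ordered iteration fails on some input. Then the current set $X$ is never closed, and it never equals a premise that is still to come. We show by induction that at the beginning of step $k$,
\begin{itemize}
\item[(1)] $|X|\geq k+\Delta$ or $|K(X)|\geq k$;
\item[(2)] $|X|\geq k+6$.
\end{itemize}
This is trivial for $k=-6$. For $k=n+1$, that is, after step $n$, statement (1) is impossible, which will finish the proof.

Assume both statements for $k$, and suppose that (1) fails for $k+1$. Then $|X|\leq k+\Delta$ and $|K(X)|\leq k$ throughout step $k$. For each $X$, fix the premise $A\subseteq X$ of an implication of $\Sigma$ that $X$ violates. Note that $|A|\leq k$.

If $|X|=k+\Delta$ at the beginning of the step, then $X$ stays constant during the step. But Lemma \ref{thin} gives a premise between $A$ and $X$ in this step, and it enlarges $X$.

Otherwise, $|K(X)|=k$ throughout the step. Take the first $K$ of size $k$ such that $K(X)$ is not later than $K$ at the end of $\mathcal M(K)$. Then $K(X)=K$ throughout $\mathcal M(K)$. As $|X\sm K|\leq\Delta$, the set $A\sm K$ is a face. No set $K\cup Q$ contained in $X$ was deleted in forming $\mathcal M(K)$. So the sets $X\sm K$ form a run on the list of Proposition \ref{list}. The first of them has width at most $W$, and by (2) it has at least $6$ elements. Hence the current set at the beginning of $\mathcal M(K)$ belongs to $\mathcal M(K)$, a contradiction.

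Thus (1) holds for $k+1$. If (2) fails for $k+1$, then $|X|=k+6$, and (1) gives $|K(X)|\geq k+1$. So $X$ is thin, and $\tau(X)\geq k+1$. Again $X$ is a premise that is still to come.
\end{proof}

The proof is constructive. All sets of width at most $W$ and their widths are found by listing unions of faces, and the codes are then read off. So the basis can be built from any $\Sigma$ in time $(mn)^{O(\alpha(n))}$. Only the places of the thin sets are chosen at random, and the choice succeeds with probability greater than $0.99$.

\section{Closure systems without short ordered direct bases}\label{LB}

We now show that the exponent in Theorem \ref{main} has the right order. The conclusions of implications may be arbitrary, and it costs nothing to allow repetitions.

\begin{thm}\label{lower}
There is a constant $c$ with the following property. For all $n\geq3$ and $r\geq1$ there is a closure system on $n$ elements, given by fewer than $n^2$ unit implications with two-element premises, in which every ordered direct sequence that uses each implication at most $r$ times has length at least $n^{\alpha_r(n)/24-c}$.
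\end{thm}

In our system a few input elements start a very long derivation. Random labels will make large premises useless, and Ramsey theory will make the order of the small premises so regular that some derivation defeats it.

Fix $r$ and integers $t\geq2$ and $T>L\geq6t$. The numbers $0,\dots,2t-1$ are called \emph{layers}, and $1,\dots,T$ are called \emph{points}.

\begin{df}
A \emph{frame} is a finite set of \emph{keys} and \emph{tokens} with a partial operation. Each key has a layer $i$ as its \emph{type}. Each token has a type $(i,u,v)$, where $i$ is its layer and $u,v$ are points. A product $x\cdot y$ can be defined only for a token $x$ and a key $y$ of the same layer. If $x$ has type $(i,u,v)$, then $x\cdot y$ is a token of type $(i+1,u,v)$ when $i<2t-1$, and of some type $(0,v,v')$ when $i=2t-1$.
\end{df}

An \emph{embedding} of frames is an injection that preserves types and defined products. A \emph{route} is a sequence $v_0,\dots,v_L$ of distinct points. A \emph{track} with this route consists of one key $y_i$ of each layer and tokens $x_{j,i}$ of types $(i,v_j,v_{j+1})$, $0\leq j<L$. For every token but the last, $x_{j,i}\cdot y_i$ must be the next token in lexicographic order. The tokens with a given $j$ form \emph{round} $j$.

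A \emph{description} $d$ consists of
\begin{itemize}
\item[(1)] a \emph{shape}: a set of fewer than $t$ layers, a list of $h<t$ further sets of layers, and a positive integer $\nu\leq r2^{6t^2}$;
\item[(2)] a list of $h$ triples $(u,v,v')$ of points.
\end{itemize}
It \emph{fits} a sequence of distinct points if each triple consists of three consecutive terms. It \emph{selects} the key types in the first set and, for each triple, the types $(i,u,v)$ with $i$ in the corresponding set. The number $\sigma$ of shapes depends only on $t$ and $r$.

Let $d,d'$ fit a common route. Let $\gamma$ be the least layer whose key type neither of them selects. Their \emph{pattern} $\Pi$ consists of the selected key types and, for each triple $(u,v,v')$ of $d$ or $d'$, all types $(i,u,v)$ and the types $(i,v,v')$ with $i\leq\gamma$. Two properties will be needed. For $i\leq\gamma$, whether $(i,u,v)\in\Pi$ does not depend on $i$. For each $v$, there is at most one $v'$ with $(0,v,v')\in\Pi$.

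A \emph{copy} of $\Pi$ is a set consisting of one element of each type in $\Pi$, in which the product of any token and key of the same layer is defined and belongs to the set. If $d$ and $d'$ fit the route of a track, then the elements of this track with types in $\Pi$ form a copy.

We use the Hales--Jewett theorem. A \emph{line} in $\mathcal C^N$ is obtained by fixing the coordinates outside a nonempty set $\Lambda$ and letting those in $\Lambda$ take a common variable value. There is $N$, bounded by a primitive recursive function of $|\mathcal C|$, such that every $2$-coloring of $\mathcal C^N$ has a monochromatic line (S.~Shelah \cite{Sh}).

The next lemma adapts the partite lemma of \cite{NR}. Much more general Ramsey theorems for structures with operations are proved by J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il \cite{HN}. We give a direct proof because we need the bound.

\begin{lem}\label{partite}
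For every pattern $\Pi$ and frame $Q$ there is a frame $Q'$ with the following property. For each $2$-coloring of the copies of $\Pi$ in $Q'$, some embedding of $Q$ into $Q'$ sends all copies of $\Pi$ to copies of one color. The size of $Q'$ is bounded by a fixed primitive recursive function of $|Q|$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of copies in $Q$, which we may assume nonempty, and take $N$ as above. Call an element \emph{inner} if its type is in $\Pi$. For a line $\ell$ with variable set $\Lambda$, define an injection $e_\ell$ on $Q$ as follows:
\begin{itemize}
\item[(a)] if $z$ is inner, then $e_\ell(z)=(z_1,\dots,z_N)$, where $z_j=z$ for $j\in\Lambda$, and otherwise $z_j$ is the element of the same type in the copy fixed at coordinate $j$;
\item[(b)] if $z$ is a token of layer at most $\gamma$ and is not inner, then $e_\ell(z)=(z,\Lambda)$;
\item[(c)] otherwise $e_\ell(z)=(z,\ell)$.
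\end{itemize}
Let $Q'$ be the union of the images, with the inherited types, and put $e_\ell(x)\cdot e_\ell(y)=e_\ell(x\cdot y)$ whenever $x\cdot y$ is defined.

To see that this is well defined, let $e_\ell(x)=e_{\ell'}(x')$ and $e_\ell(y)=e_{\ell'}(y')$, where both products are defined. If $x$ or $y$ falls under (c), then $\ell=\ell'$, and there is nothing to prove. So let $y$ be inner; its layer is not $\gamma$. If $x$ falls under (b), then $\Lambda=\Lambda'$, $x=x'$ and $y=y'$. The layer of $x$ is less than $\gamma$, so $x\cdot y$ falls under (b) as well, and its two images agree.

Now let $x$ be inner. If both $x\cdot y$ and $x'\cdot y'$ are inner, then both images equal the coordinatewise product of $e_\ell(x)$ and $e_\ell(y)$. If, say, $x\cdot y$ is not inner, then it has layer $0$ and falls under (b). In this case $\Lambda$ is exactly the set of coordinates where the coordinatewise product is not inner. Hence $\Lambda\subseteq\Lambda'$, so $x=x'$ and $y=y'$, and then $\Lambda'=\Lambda$ by symmetry. The images agree again.

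Each member of $\mathcal C^N$ gives a copy of $\Pi$ in $Q'$, formed coordinatewise. The members of a line $\ell$ give exactly the images under $e_\ell$ of the copies in $Q$. So a monochromatic line provides the embedding. Finally, $|Q'|\leq|Q|(|\mathcal C|+1)^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We first choose the parameters for a given $t$. Put
\[
b(k)=\sigma(k+3t)^{3t},\qquad G_0(k)=k+1,\qquad G_{i+1}(k)=G_i^{\,b(k)+1}(k).
\]
Take $k_0\geq\max\{6t,r\}$, primitive recursive in $t$ and $r$, such that $b(k)<2^k$ for all $k\geq k_0$. Let $L=G_{3t}(k_0)$. We have $G_i(k)\leq f_{2i+3}(k)$ for $k\geq k_0$. Indeed, if $G_i\leq f_j$ in this range and $j\geq3$, then
\[
G_{i+1}(k)\leq f_j^{\,2^k}(k)\leq f_{j+1}(2^k+k)\leq f_{j+1}(f_{j+2}(k-1))=f_{j+2}(k).
\]

A pair of descriptions involves fewer than $6t$ points. Apply Ramsey's theorem \cite{GRS} to subsets of each size below $6t$. It gives $T$, primitive recursive in $t,r,L$, such that every binary relation on descriptions is \emph{order invariant} on some set of $L+1$ points. This means that on that set it depends only on the shapes and on the relative order of the points, including equalities. (This use of Ramsey's theorem in lower bounds is familiar from \cite{Y}.)

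Let $Q_0$ be a disjoint union of tracks, one for each route. Starting from $Q_0$, apply Lemma \ref{partite} successively to the patterns of all pairs $(d,d')$ that fit a common route, and call the result $Q$. Suppose that a $2$-coloring of copies in $Q$ is given for each pair. Going back through the construction, we find one embedding of $Q_0$ into $Q$ such that, for each pair, all copies in $Q_0$ receive the same color.

The numbers $T$ and $|Q|$ are bounded by a primitive recursive function of $L$, and $L\leq f_{6t+3}(k_0)$. Hence there is a constant $c_0$ with
\[
(2\max\{T,|Q|\})^3\leq f_{6t+c_0}(r).
\]
Take the largest $t$ with $6t+c_0<\alpha_r(n)$. If $t<2$, the theorem is trivial for large $c$. Otherwise take a prime $q$ with $n^{1/3}/2<q\leq n^{1/3}$. Then $q>\max\{T,|Q|\}$ and $q\geq n^{1/4}$. It suffices to prove the lower bound $q^t$.

The elements of our closure system are the triples $(x,\xi,\eta)$ and the pairs $(y,\zeta)$, where $x$ is a token of $Q$, $y$ is a key, and $\xi,\eta,\zeta\in\mathbb F_q$. There are at most $n$ of them, and we add elements that occur in no implication to reach $n$. For each defined product $x\cdot y$, with $x$ of type $(i,u,v)$, take the implications
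\[
\{(x,\xi,\eta),(y,\zeta)\}\rto
\begin{cases}
(x\cdot y,\ \xi,\ \eta+\zeta v^i), & \text{if } i<2t-1,\\
(x\cdot y,\ \eta+\zeta v^i,\ 0), & \text{if } i=2t-1.
\end{cases}
\]
A polynomial $p(v)=\sum_{i<2t}p_iv^i$ over $\mathbb F_q$ defines a \emph{lift} of $Q$. A key $y$ of layer $i$ goes to $(y,p_i)$, and a token $x$ of type $(i,u,v)$ goes to $(x,p(u),\sum_{l<i}p_lv^l)$. The lift is a closed set, and the implications act on it exactly as the operation of $Q$.

Suppose that an ordered direct sequence has fewer than $q^t$ terms, with each implication used at most $r$ times. Call a premise \emph{large} if it involves keys of $t$ layers, or tokens with $t$ different first points $u$. A large premise prescribes $t$ coefficients or $t$ values of $p$, so it lies in a random lift with probability at most $q^{-t}$. Fix a lift that contains no large premise, and identify it with $Q$.

Inside a copy or a track, a description \emph{names} the $\nu$-th term of the sequence whose premise is the set of elements of the selected types, if there is such a term. For each pair $(d,d')$, color a copy of its pattern red if both descriptions name terms there, and the term of $d$ is not later than that of $d'$. Color it blue otherwise. Embed $Q_0$ as above. The color is now the same in all tracks of $Q_0$ whose routes both descriptions fit. Write $d\preceq d'$ if there are such tracks and the color is red. Write $d\prec d'$ if $d\preceq d'$ but not $d'\preceq d$.

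The relation $\preceq$ is order invariant on some $L+1$ points. We may thus transfer it to descriptions whose points are rational numbers. Every sequence of at most $L+1$ distinct rationals is order isomorphic to the beginning of a route on these points.

The \emph{greedy chain} of such a sequence $v_0,\dots,v_j$ is $d_2,\dots,d_j$, where $d_i$ fits $v_0,\dots,v_i$ and names the earliest possible term, subject to $d_{i-1}\prec d_i$ if $i>2$. Ties are broken arbitrarily. This depends only on $\preceq$, so we may extend the chain as the sequence is extended.

The greedy chain always exists. To see this, take a corresponding track, with its keys and first token as the input. For $1\leq j<L$, let $e_j$ be the first term that takes the current set outside the keys and the rounds before $j$. Its premise is not large, so it lacks some key. Therefore the closure of this premise does not go beyond round $j$, and $e_{j+1}$ comes strictly after $e_j$. That closure meets fewer than $2t$ rounds and has at most $6t^2$ elements. So at most $r2^{6t^2}$ terms have this premise, and $e_j$ is named by a description that fits $v_0,\dots,v_{j+1}$. By induction, $d_{j+1}$ exists and names a term not later than $e_j$.

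\begin{claim}
Let a sequence of $k\geq2$ distinct rationals be given, where $G_i(k)\leq L+1$, and let $I$ be a nonempty open interval containing none of them. Then one can append one or more points of $I$, reaching length at most $G_i(k)$, so that the last description of the greedy chain has at least $i$ distinct points in $I$.
\end{claim}

For $i=0$, append any point of $I$. To pass from $i$ to $i+1$, we apply the Claim for $i$ repeatedly, in intervals $I=I_1\supseteq I_2\supseteq\cdots$. The $l$-th application ends with a description $d$ that has at least $i$ points in $I_l$. If $d$ has more than $i$ points in $I$, we are done. Otherwise all its points in $I$ lie in $I_l$. The \emph{class} of $d$ records its shape and, for each entry, either the point itself, if it is outside $I$, or its rank among the points of $d$ in $I$. There are at most $b(k)$ classes.

Consider descriptions $d^-$ and $d^+$ of the same class, whose points in $I$ are all to the left, respectively all to the right, of those of $d$. By order invariance, $d\prec d^+$ holds if and only if $d^-\prec d$, and this does not depend on the choice of $d^-$ and $d^+$. So on at least one of the two sides, no such description is strictly later than $d$. Let $I_{l+1}$ be a subinterval of $I_l$ lying on that side of all points chosen in $I_l$.

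The greedy chain is strictly increasing. Hence no later application ends with a description of the class of $d$. After at most $b(k)+1$ applications we are done, and the length is at most $G_{i+1}(k)$. This proves the Claim.

Take $k=k_0$ and $i=3t$. We obtain a description with at least $3t$ points, although it has fewer than $t$ triples. This contradiction proves the theorem.
\end{proof}

\begin{cor}
Among the closure systems with a basis of size at most $N$, the largest size of a smallest ordered direct basis is $N^{\Theta(\alpha(N))}$. This holds for arbitrary, for aggregated, and for unit ordered direct bases. In particular, there is no polynomial bound.
\end{cor}

\begin{proof}
Elements that occur in no implication can be ignored, so Theorem \ref{main} applies with $m,n\leq N$. For the lower bound, use Theorem \ref{lower} with $r=1$ and $n=\lfloor\sqrt{N/3}\rfloor$, and note that $\alpha(n)\geq\alpha(N)-O(1)$.
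\end{proof}

\section{Ordered direct basis versus ordered direct sequence}\label{sequences}

Theorem \ref{lower} is matched for every number of repetitions.

\begin{thm}
Let $r\geq1$. Every closure system on $n\geq2$ elements with a basis of length $m\geq1$ has an ordered direct sequence of length $(mn)^{O(\alpha_r(n))}$ in which each premise occurs at most $r$ times.
\end{thm}

\begin{proof}
We may assume that $r\leq n$. In the proof of Proposition \ref{list}, define $t^*$ with $\alpha_r(n)$ in place of $\alpha(n)$, and write each $\mathcal L(R,t^*)$ down $r$ times in succession. By Lemma \ref{growth}, the last repetition ends with
\[
|\bar X|\geq f_{t^*}^{\,r}(\beta t^*)>f_{t^*}(r)\geq n,
\]
which is the same contradiction. So the proposition holds with $W=O(\alpha_r(n))$, for a list in which each set occurs at most $r$ times. The proof of Theorem \ref{main} now applies unchanged, with the length multiplied by at most $r$.
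\end{proof}

Thus, if $r=r(n)$ repetitions are allowed, ordered direct sequences of length polynomial in $m$ and $n$ exist for all closure systems exactly when $\alpha_r(n)$ is bounded. Equivalently, $n$ must be bounded by a primitive recursive function of $r$. For instance, $\log\log n$ repetitions suffice, while no fixed number does.

We have not determined the best constant factor in the exponent. We also do not know a deterministic choice of the function $\tau$ in Lemma \ref{thin} that stays within the same time bound.

\end{document}
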